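\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{Many cliques in hypergraphs with an arbitrary degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

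\begin{abstract}
Kirsch and Radcliffe asked for the largest number of $t$-cliques in an $s$-graph with maximum $i$-degree at most $D$ and a given number of vertices, edges, or $u$-cliques. They found the asymptotic answer when $D$ is the $i$-degree of a complete $s$-graph. We treat every $D$.

For $t\ge t_0(s)=O(s^6\log s)$ and all $i<s\le u<t$, we determine the maximum ratio of $t$-cliques to $u$-cliques and all the $s$-graphs that attain it. These are packings of colex hypergraphs, which can be read off from the cascade representation of $D$. Some lower bound on $t$ is necessary, since the conclusion fails when $s\ge4$ and $t\le 2s-2$. We also find the maximum total number of cliques per edge for every large $D$, and we solve the vertex problem up to an error that is an exponentially small fraction of the gap between consecutive known cases. The main tool is a version of the Kruskal--Katona theorem in which the maximum degree replaces the number of edges.
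\end{abstract}

\section{Introduction}

How many cliques can a graph or hypergraph contain if its degrees are bounded? This is one of the basic generalized Tur\'an problems. For graphs it has been solved. For hypergraphs the known answers concern special degree bounds, for which the extremal examples are built from complete hypergraphs. This paper is about all the other degree bounds.

\subsection{Many cliques under a degree bound}

Wood \cite{Wood} showed that among graphs of maximum degree at most $r-1$, the graph $K_r$ has the most cliques per vertex and per edge. For a given number of vertices, the exact maximum was found by Cutler and Radcliffe \cite{CR} for the total number of cliques, and by Chase \cite{Chase} for cliques of a fixed size. Chase's theorem confirmed a conjecture of Gan, Loh, and Sudakov \cite{GLS}; see also \cite{CD}. Chakraborti and Chen \cite{CC} solved the problem for a given number of edges.

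Kirsch and Radcliffe \cite{KR} posed the corresponding questions for hypergraphs, and we use their notation. An \emph{$s$-graph} $\cH$ is a finite family of $s$-sets, called edges. The \emph{neighborhood} of a set $I$ is $\cH(I)=\{E\setminus I:I\subseteq E\in\cH\}$, and $\Delta_i(\cH)$ is the maximum of $|\cH(I)|$ over all $i$-sets $I$. For $t\ge s$, a \emph{$t$-clique} is a $t$-set all of whose $s$-subsets are edges. We write $K^t(\cH)$ for the family of $t$-cliques, $k^t(\cH)$ for their number, and $k^{\ge s}(\cH)=\sum_{t\ge s}k^t(\cH)$. The \emph{shadow} $\partial_j\cH$ consists of the $j$-sets contained in an edge.

Questions 1--3 of \cite{KR} ask for the maximum of $k^t(\cH)$ subject to $\Delta_i(\cH)\le D$, when the number of vertices, edges, or $u$-cliques is given. Edges are the case $u=s$.

\begin{thm}[Kirsch and Radcliffe \cite{KR}]\label{thm:KR}
Let $1\le i<s\le u<t$ and let $x\ge t$ be real. If $\cH$ is an $s$-graph on $n$ vertices with $\Delta_i(\cH)\le\binom{x-i}{s-i}$, then
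\[
k^t(\cH)\le \frac{\binom xt}{\binom xu}\,k^u(\cH)
\qquad\text{and}\qquad
k^t(\cH)\le\frac{\binom xt}{\binom xi}\binom ni .
\]
Both bounds are asymptotically tight when $x$ is an integer.
\end{thm}

If $i\le s-2$, then integer values of $x$ account for a set of degree bounds of density zero. Problem 3 of \cite{KR} asks about tightness for the remaining ones. We find the best possible constant in the first inequality for every degree bound, once $t$ is large in terms of $s$ alone.

\subsection{Definitions and results}

Throughout, $1\le i<s$ and $q=s-i$. In \emph{colex order}, $A$ precedes $B$ if $\max(A\triangle B)\in B$. The \emph{colex $s$-graph} $\cC_s(m)$ consists of the first $m$ sets of $s$ positive integers in this order.

\begin{defn}\label{def:main}
A positive integer $D$ has a unique \emph{cascade} representation
\begin{equation}\label{eq:cascade}
D=\binom{n_0-i}{q}+\binom{n_1-i}{q-1}+\dots+\binom{n_{\ell-1}-i}{q-\ell+1},
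\end{equation}
where $1\le \ell\le q$ and $n_0>n_1>\dots>n_{\ell-1}\ge s-\ell+1$. We always write $r=n_0$, so that $\binom{r-i}q\le D<\binom{r+1-i}q$. For $0\le h\le\ell$ put
\[
N_j^h=\sum_{a=0}^{h-1}\binom{n_a}{j-a},\qquad N_j=N_j^\ell,\qquad \cB_h=\cC_s(N_s^h).
\]
Given $t$, define
\[
\lambda_u=\max_{1\le h\le\ell}\frac{N_t^h}{N_u^h}\qquad(1\le u<t).
\]
\end{defn}

The $s$-graph $\cB_h$ has $N_j^h$ cliques of size $j$ for $j\ge s$, and its $j$-shadow has size $N_j^h$ for $j<s$. Its maximum $i$-degree is attained at $[i]$ and is the sum of the first $h$ terms of \eqref{eq:cascade}. Thus $\cB_1$ is the complete $s$-graph on $r$ vertices, and $\cB_\ell$ is the largest colex $s$-graph with $\Delta_i\le D$.

An \emph{$i$-packing} of $s$-graphs is a union of $s$-graphs whose $i$-shadows are pairwise disjoint. Let $t_0(s)$ be the least integer $t>s$ such that $t\ge10^6s^6\ln t$. If $D<\binom{t-i}{s-i}$, that is, if $r<t$, then no $t$-clique can occur, so we exclude this case.

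\begin{thm}\label{thm:main}
Let $1\le i<s\le u<t$, with $t\ge t_0(s)$ and $D\ge\binom{t-i}{s-i}$. Every $s$-graph $\cH$ with $\Delta_i(\cH)\le D$ satisfies
\[
k^t(\cH)\le\lambda_u\,k^u(\cH).
\]
Equality holds if and only if the edges of $\cH$ that lie in a $u$-clique form an $i$-packing of copies of $s$-graphs $\cB_h$ with $N_t^h/N_u^h=\lambda_u$.
\end{thm}

It follows that the maximum of $k^t(\cH)$, given $k^u(\cH)=m$, is $\lambda_um-O(1)$ as $m\to\infty$. It is exactly $\lambda_um$ when $N_u^h$ divides $m$ for an optimal $h$. For each $s$, this covers all $i$, all $D$, and all but finitely many pairs $(u,t)$.

As an example, take $s=u=3$, $i=1$, and $D=\binom{r-1}2+a-1$ with $2\le a<r$. There are two candidates. One is the complete $3$-graph on $r$ vertices. The other has in addition a new vertex, which forms an edge with every pair from a fixed $a$-set. For large $r$ the second overtakes the first at $a\sim(3/t)^{1/(t-3)}r$.

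For the total number of cliques, the only hypothesis needed is that $D$ is large.

\begin{thm}\label{thm:total}
For each $s$ there is $D_0(s)$ such that, if $1\le i<s$ and $D\ge D_0(s)$, then every $s$-graph $\cH$ with $\Delta_i(\cH)\le D$ satisfies
\[
k^{\ge s}(\cH)\le|\cH|\max_{1\le h\le\ell}\frac{k^{\ge s}(\cB_h)}{|\cB_h|}.
\]
\end{thm}

In the vertex problem, Theorem \ref{thm:KR} places the coefficient of $\binom ni$ between $\gamma_r$ and $\gamma_{r+1}$, where $\gamma_x=\binom xt/\binom xi$. We locate it to within an exponentially small fraction of this interval.

\begin{thm}\label{thm:vertex}
Let $1\le i<s$, $t\ge t_0(s)$, and $D\ge\binom{t-i}{s-i}$. Let $M(n)$ be the maximum of $k^t(\cH)$ over $s$-graphs on $n$ vertices with $\Delta_i(\cH)\le D$, and put $\kappa=\exp(-t/(10^6s^5))$. Then, as $n\to\infty$,
\[
\lambda_i-o(1)\le \frac{M(n)}{\binom ni}\le\lambda_i+\kappa(\gamma_{r+1}-\gamma_r).
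\]
\end{thm}

We have not optimized $t_0(s)$, and we do not solve these problems for smaller $t$. The answer there is sometimes different: Proposition \ref{prop:small} shows that Theorem \ref{thm:main} fails for $s\ge4$ and $s<t\le2s-2$.

Section \ref{sec:KK} collects consequences of the Kruskal--Katona theorem. In Section \ref{sec:degree} we prove a degree version of that theorem for nearly complete hypergraphs. Section \ref{sec:components} reduces the general case to the nearly complete one, and Section \ref{sec:extremal} deduces the theorems above. Section \ref{sec:open} lists open problems.

\subsection{Related extremal problems}

The closest work besides \cite{KR} is that of Jung \cite{Jung}, who studied the minimum of $|\partial_{s-1}\cH|/|\cH|$ under a bound on $\Delta_1(\cH)$. He found it on certain intervals of degree bounds, where the extremal hypergraphs are complete, or complete with some matchings removed. Both papers bound the contribution of each neighborhood separately and then sum. As Jung points out, this can be sharp only if all neighborhoods are equally efficient. The hypergraphs $\cB_h$ with $h\ge2$ are irregular, and we need a different argument.

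Theorem \ref{thm:KR} has been localized by Kirsch and Nir \cite{KN}. It has been extended to bounds on a norm of the degree sequence by Chao, Dong, Shen, and Yang \cite{CDSY} and by Hou and Zhao \cite{HZ}. The sharp examples in those papers are again assembled from complete hypergraphs. Shadows under a minimum degree condition were studied by F\"uredi and Zhao \cite{FZ} and by Liu, Lu, and Zhang \cite{LLZ}.

\section{The Kruskal--Katona Theorem}\label{sec:KK}

Write $k_j^{j'}(m)=k^{j'}(\cC_j(m))$. Suppose that $m=\sum_{a<h}\binom{m_a}{j-a}$, where $1\le h\le j$ and $m_0>\dots>m_{h-1}\ge j-h+1$. Then $\cC_j(m)$ is the disjoint union, over $a<h$, of the families
\begin{equation}\label{eq:colex}
\Bigl\{\{m_0+1,\dots,m_{a-1}+1\}\cup S:\ S\in\binom{[m_a]}{j-a}\Bigr\}.
\end{equation}
The sum $\sum_{a<h}\binom{m_a}{j'-a}$ counts its $j'$-cliques if $j'\ge j$, and its $j'$-shadow if $j'<j$. These facts and the following results can all be found in \cite{KR}.

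\begin{thm}\label{thm:KK}
Let $\cA$ be a $j$-graph with $m$ edges.
\begin{enumerate}
\item[a)] \textup{(Kruskal \cite{Kruskal}, Katona \cite{Katona})} We have $|\partial_{j'}\cA|\ge|\partial_{j'}\cC_j(m)|$ for $j'<j$, and $k^{j'}(\cA)\le k_j^{j'}(m)$ for $j'\ge j$.
\item[b)] \textup{(Lov\'asz \cite{Lovasz})} If $m\ge\binom xj$ with $x\ge j$ real, then $|\partial_{j'}\cA|\ge\binom x{j'}$ for $0\le j'\le j$.
\item[c)] \textup{(F\"uredi and Griggs \cite{FG})} If $1\le j'<j$, the cascade of $m$ has at most $j'$ terms, and $|\partial_{j'}\cA|=|\partial_{j'}\cC_j(m)|$, then $\cA\cong\cC_j(m)$.
\end{enumerate}
\end{thm}

We also use the local LYM inequality. If $\cF$ contains a proportion $\theta$ of the $j$-subsets of a set, then each shadow of $\cF$ has density at least $\theta$ in its level, and each family of cliques has density at most $\theta$. If $0<\theta<1$, the inequality is strict for shadows on positive levels, because the inclusion graph between the two levels is connected.

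\subsection{Truncated cascades}

The first lemma explains why only $\ell$ candidates appear in Theorem \ref{thm:main}. Convex combinations of this kind are also used in \cite{Jung}.

\begin{lem}\label{lem:chord}
Let $j\ge s$ and let $\cA$ be a $j$-graph with $N_j^{h-1}<|\cA|\le N_j^h$, where $1\le h\le\ell$. Put
\[
M_{j'}=(1-\theta)N_{j'}^{h-1}+\theta N_{j'}^h,
\]
with $\theta\in(0,1]$ chosen so that $M_j=|\cA|$. Then $k^{j'}(\cA)\le M_{j'}$ for $j'\ge j$, and $|\partial_{j'}\cA|\ge M_{j'}$ for $1\le j'<j$. If $|\partial_{j'}\cA|=M_{j'}$ for some $s\le j'<j$, then $\theta=1$ and $\partial_s\cA\cong\cB_h$.
\end{lem}

\begin{proof}
The last term of $N_j^h$ is positive. Since $n_a+a$ is non-increasing, all its terms are positive. By \eqref{eq:colex}, the colex $j$-graph with $|\cA|$ edges consists of $\cC_j(N_j^{h-1})$ and the sets
\[
\{n_0+1,\dots,n_{h-2}+1\}\cup F\qquad(F\in\cF),
\]
where $\cF$ has density $\theta$ in $\binom{[n_{h-1}]}{j-h+1}$. It has $N_{j'}^{h-1}+k^{j'-h+1}(\cF)$ cliques of size $j'\ge j$. For $j'<j$, its $j'$-shadow has size $N_{j'}^{h-1}+|\partial_{j'-h+1}\cF|$, where shadows on negative levels are empty. The inequalities now follow from Theorem \ref{thm:KK}a) and local LYM.

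If equality holds for some $s\le j'<j$, then $j'>h$, so strictness in local LYM gives $\theta=1$. Theorem \ref{thm:KK}c) gives $\cA\cong\cC_j(N_j^h)$, and the $s$-shadow of this $j$-graph is $\cB_h$.
\end{proof}

Applying the lemma to $K^j(\cH)$, we see that for every $s$-graph $\cH$ and all $s\le j\le j'$,
\begin{equation}\label{eq:upward}
k^j(\cH)\le N_j\quad\Longrightarrow\quad k^{j'}(\cH)\le N_{j'}.
\end{equation}

\begin{rem}
The proof of the inequalities applies to any cascade. Hence the maximum of $k_s^t(m')/m'$ over $1\le m'\le m$ is attained at one of the at most $s$ truncations of the cascade of $m$. This gives an explicit test for the values of $m$ sought in Problem 4 of \cite{KR}.
\end{rem}

\subsection{The value of extra edges}

The next lemma bounds the number of cliques that extra edges can create. The families $\cA_a$ in it are arbitrary: they may overlap or coincide, and they need not lie in $\cG$.

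\begin{lem}\label{lem:extra}
Let $\cG,\cA_0,\dots,\cA_c$ be $q$-graphs on a set $W$, with $|\cG|\le D+\sum_a|\cA_a|$. For $j\ge q$, let $U^j(\cA_a)$ be the family of $j$-subsets of $W$ containing an edge of $\cA_a$. Then
\[
k^j(\cG)\le k_q^j(D)+\sum_a|U^j(\cA_a)|.
\]
\end{lem}

\begin{proof}
Put $w=|W|$. We may assume that $q<j\le w$ and $|\cG|>D$. Let $g(m)$ be the minimum size of the $(w-j)$-shadow of a $(w-q)$-graph with $m$ edges, on any ground set. This function is non-decreasing, and taking disjoint unions shows that it is subadditive. Taking complements in $W$ gives
\[
|U^j(\cA_a)|\ge g(|\cA_a|)
\quad\text{and}\quad
k_q^j(m)=\tbinom wj-g\bigl(\tbinom wq-m\bigr)\quad\text{for }0\le m\le\tbinom wq .
\]
Therefore
\[
k_q^j(|\cG|)-k_q^j(D)=g\bigl(\tbinom wq-D\bigr)-g\bigl(\tbinom wq-|\cG|\bigr)\le g(|\cG|-D)\le\sum_a|U^j(\cA_a)|.
\]
Theorem \ref{thm:KK}a) completes the proof.
\end{proof}

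\section{A Degree Version of Kruskal--Katona}\label{sec:degree}

In this section and the next, the vertex set of an $s$-graph is the union of its edges.

\begin{defn}
A \emph{face} of an $s$-graph $\cH$ is a set that is a clique or is contained in an edge. An \emph{obstruction} is a minimal set of vertices that is not a face. For real $x\ge t$, a nonempty $s$-graph is \emph{$x$-rich} if every face $P$ with $1\le|P|\le s$ lies in at least $\binom{x-|P|}{t-|P|}$ cliques of size $t$.
\end{defn}

Subsets of faces are faces, and every obstruction has between $2$ and $s$ vertices. In an $x$-rich $s$-graph, Theorem \ref{thm:KK}b) shows that every face $P$ with $1\le|P|\le s$ satisfies
\begin{equation}\label{eq:rich}
\#\{\text{faces of size $|P|+a$ containing $P$}\}\ge\binom{x-|P|}{a}
\qquad(0\le a\le t-|P|).
\end{equation}
In particular there are at least $x$ vertices.

\begin{thm}\label{thm:degree}
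Let $\tau=(6s)^3$ and $t\ge10\tau$. Suppose that $\cH$ is an $x$-rich $s$-graph on $n$ vertices, with $x\ge(1-\frac1{24\tau})n$ and $\Delta_i(\cH)\le D$. Then $k^t(\cH)\le N_t$. That is, $\cH$ has at most as many $t$-cliques as the largest colex $s$-graph with $\Delta_i\le D$.
\end{thm}

If some $i$-set $I$ meets no obstruction, this is just Kruskal--Katona applied to $\cH(I)$. In general we discard the obstructions that meet $I$ or a large set $Z$. This creates new cliques. It also raises the degree of $I$, and Lemma \ref{lem:extra} bounds the effect of that increase. We choose $I$ and $Z$ so that the new cliques outweigh this effect.

We use Harris's inequality \cite{Harris}: under a product measure on the subsets of a finite set, two decreasing events are non-negatively correlated, and an increasing and a decreasing event are non-positively correlated. We also use a consequence of Chebyshev's inequality: a binomial variable with mean at least $16$ is at least half its mean with probability at least $3/4$.

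\begin{proof}
Let $V$ be the vertex set and $\cK$ the family of faces. Let $R\subseteq V$ contain each vertex independently with probability $p=\tau/n$, and write $\mu(\cF)=\Pr(R\in\cF)$. For a family $\cF$, let $f_j(\cF)$ be the number of its members of size $j$, and let $\up{\cF}$ be the family of subsets of $V$ that contain a member of $\cF$. For $z\in V$ define
\[
\cU_z=\up{\{A\setminus\{z\}: A\text{ is an obstruction and }z\in A\}},\qquad b(z)=\mu(\cU_z).
\]
We call the sets $A\setminus\{z\}$ the generators of $\cU_z$. They are nonempty faces of size less than $s$. Membership of a set in $\cU_z$ does not depend on whether it contains $z$.

\medskip\noindent\emph{Step 1: many members of $\cU_z$ are faces.}
Let $\cD$ be the family of faces of size less than $t$, and let $P$ be a generator. By Markov's inequality, $|R\setminus P|\le4\tau$ with probability at least $3/4$. Given $|R\setminus P|=a\le4\tau$, we have $|P|+a\le5\tau\le t/2\le n/2$. By \eqref{eq:rich}, the conditional probability that $R\cup P\in\cD$ is then at least
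\[
\frac{\binom{x-|P|}a}{\binom{n-|P|}a}\ge1-\frac{a(n-x)}{n/2}\ge\frac23 .
\]
Hence $\Pr(R\in\cD\mid P\subseteq R)\ge1/2$.

Order the generators of $\cU_z$, and partition $\cU_z$ according to the first generator $P$ contained in $R$. Conditional on $P\subseteq R$, the measure is still a product measure. The events ``$R$ contains no earlier generator'' and ``$R\in\cD$'' are both decreasing. Applying Harris's inequality in each part gives $\mu(\cU_z\cap\cD)\ge b(z)/2$. A second application gives
\[
\Pr(R\in\cU_z,\ |R|<s)\le b(z)\Pr(|R|<s)\le b(z)/4.
\]
Thus the family $\cW_z=\{S\in\cU_z\cap\cK:s\le|S|<t\}$ satisfies
\begin{equation}\label{eq:witness}
\mu(\cW_z)\ge b(z)/4.
\end{equation}

\medskip\noindent\emph{Step 2: the choice of $I$.}
Choose a partition $V=X\cup Y$ with $|X|=\lfloor n/2\rfloor$ and a number $\beta$ such that $b\le\beta$ on $X$ and $b\ge\beta$ on $Y$. For an $i$-set $I\subseteq X$, let
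\[
\cV_I=\{S\subseteq V:S\cup I\in\cU_w\text{ for some }w\in I\}.
\]
We claim that some $I$ satisfies
\begin{equation}\label{eq:I}
\mu(\cV_I)\le6s\beta.
\end{equation}

Fix $w\in X$. Let $J$ be a uniformly random $(i-1)$-subset of $X\setminus\{w\}$, and let $R'$ contain each vertex independently with probability $p/s$. Both are taken independent of $R$. The set $R'\cap(X\setminus\{w\})$ has mean size at least $\tau/(3s)=72s^2$, so it has at least $i-1$ elements with probability at least $1/2$. Conditional on this, a random $(i-1)$-subset of it is distributed as $J$. Therefore
\[
\Pr(R\cup J\in\cU_w)\le2\Pr(R\cup R'\in\cU_w).
\]
The set $R\cup R'$ contains each vertex independently with some probability $p'\in[p,(1+1/s)p]$. Keeping each of its elements with probability $p/p'$ produces a set distributed as $R$. A given generator survives with probability at least $(1+1/s)^{-s}>1/3$. Hence $\Pr(R\cup R'\in\cU_w)\le3b(w)\le3\beta$.

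By a union bound over $w\in I$, the average of $\mu(\cV_I)$ over all $i$-sets $I\subseteq X$ is at most $6i\beta$. This proves the claim. Fix $I$ satisfying \eqref{eq:I}, and put $W=V\setminus I$.

\medskip\noindent\emph{Step 3: the choice of $Z$.}
For $z\in Y$ put
\[
\cA_z=\cU_z\cap\binom Wq,\qquad
\alpha(z)=|\cA_z|\Big/\binom{|W|}q,\qquad
b'(z)=\mu(\up{\cA_z})\le b(z).
\]
Then $\alpha(z)/2\le b'(z)\le\tau^q\alpha(z)$. The upper bound is a union bound. For the lower bound, $|R\cap W|\ge q$ with probability at least $1/2$, and conditional on this a random $q$-subset of $R\cap W$ is uniform in $\binom Wq$.

Partition $Y$ into classes. One class consists of the vertices with $\alpha(z)=0$. Each other vertex is assigned to an integer $a$, with $-1\le a<3q$, for which
\[
(6s)^a\le b'(z)/\alpha(z)\le(6s)^{a+1}.
\]
There are at most $3q+2\le3s$ classes, so some class $Z$ has $|Z|\ge n/(6s)$. Put $\sigma=\frac1n\sum_{z\in Z}b(z)$, and let $v$ minimize $b$ on $Z$. Then $\beta\le b(v)\le6s\sigma$.

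If $\alpha$ vanishes on $Z$, put $c=0$. Otherwise put
\[
c=\Bigl\lceil\frac q{|W|}\sum_{z\in Z}\frac{\alpha(z)}{\alpha(v)}\Bigr\rceil.
\]
The ratio $b'/\alpha$ varies by a factor of at most $6s$ on a class where it is defined. So in both cases
\[
c\,b'(v)\le b'(v)+\frac{2s}n\cdot6s\sum_{z\in Z}b'(z)\le(6s+12s^2)\sigma.
\]
Together with \eqref{eq:I} and $s\ge2$, this gives
\begin{equation}\label{eq:cost}
\mu(\cV_I)+c\,b'(v)\le(48s^2+6s)\sigma\le51s^2\sigma.
\end{equation}

\medskip\noindent\emph{Step 4: the new faces.}
Let
\[
\cK^*=\{S\subseteq V:S\setminus(I\cup Z)\in\cK\}.
\]
This family contains $\cK$ and is closed under taking subsets. If $z\in Z$ and $S\in\cW_z$, then $z\notin S$ and $S\cup\{z\}\in\cK^*\setminus\cK$. The measure of $S\cup\{z\}$ is at least $p$ times that of $S$.

A non-face $T$ arises in this way from at most $s$ vertices $z$. Indeed, if $T\setminus\{z\}$ is a face, then $z$ belongs to every obstruction in $T$. By \eqref{eq:witness},
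\begin{equation}\label{eq:gain}
\mu(\{T\in\cK^*\setminus\cK:s\le|T|\le t\})\ge\frac p{4s}\sum_{z\in Z}b(z)=54s^2\sigma.
\end{equation}

\medskip\noindent\emph{Step 5: the new neighborhood of $I$.}
Put $\cG=\cK^*\cap\binom Wq$ and $\cA=\cV_I\cap\binom Wq$. Suppose that $S\in\cG\setminus\cH(I)$. Then $S\cup I$ contains an obstruction. This obstruction meets $I\cup Z$, because $S\setminus Z$ is a face. If it meets $I$, then $S\in\cA$. Otherwise there is $z\in Z$ with $z\in S$ and $S\in\cA_z$.

If $z\in S\in\cA_z$, then replacing $z$ by any vertex of $W\setminus S$ gives another edge of $\cA_z$. So $z$ has minimum degree in $\cA_z$ among the vertices of $W$, and it lies in at most $q|\cA_z|/|W|$ edges. It follows that
\[
|\cG|\le D+|\cA|+\frac q{|W|}\sum_{z\in Z}|\cA_z|\le D+|\cA|+c|\cA_v|.
\]

Let $j\ge s$. A $j$-set in $\cK^*$ with $a$ vertices in $I$ meets $W$ in a $(j-a)$-clique of $\cG$. Apply Lemma \ref{lem:extra} with $\cA$ and $c$ copies of $\cA_v$. Since $\up{\cA}\subseteq\cV_I$, we get
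\begin{align}
f_j(\cK^*)&\le\sum_{a=0}^i\binom ia\Bigl(k_q^{j-a}(D)+|U^{j-a}(\cA)|+c|U^{j-a}(\cA_v)|\Bigr)\notag\\
&\le N_j+f_j(\cV_I)+c\,f_j(\up{\cA_v}).\label{eq:level}
\end{align}
Here $\sum_a\binom ia k_q^{j-a}(D)=N_j$ follows from \eqref{eq:cascade} and Vandermonde's identity.

Suppose now that $k^t(\cH)>N_t$. By \eqref{eq:upward}, we have $f_j(\cK)>N_j$ for every $s\le j\le t$. For these $j$, inequality \eqref{eq:level} gives
\[
f_j(\cK^*\setminus\cK)<f_j(\cV_I)+c\,f_j(\up{\cA_v}).
\]
Multiply by $p^j(1-p)^{n-j}$ and sum over $s\le j\le t$. By \eqref{eq:cost} and \eqref{eq:gain} we obtain $54s^2\sigma<51s^2\sigma$. This is impossible, since $\sigma\ge0$.
\end{proof}

\section{Reduction to Rich Components}\label{sec:components}

Throughout this section we assume $r\ge t\ge t_0(s)$, and we put
\[
\eps=\frac4{10^6s^5},\qquad x=\max\{t,e^{-\eps}r\}.
\]
Thus $s\ln t\le\eps t/4$, and the constant in Theorem \ref{thm:vertex} is $\kappa=e^{-\eps t/4}$.

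\begin{defn}
Two edges are \emph{adjacent} if they share at least $i$ vertices. The \emph{components} of an $s$-graph are the connected classes of edges under this relation. An $s$-graph with one component is \emph{connected}.
\end{defn}

Distinct components have disjoint $i$-shadows. All the edges of a clique lie in one component, since $i\le s-1$. So clique counts add over components, and likewise over the members of an $i$-packing.

\subsection{Rich components are small}

\begin{lem}\label{lem:small}
If $\cH$ is a connected $x$-rich $s$-graph on $n$ vertices with $\Delta_i(\cH)\le D$, then $x\ge(1-37s^2\eps)n$. Consequently $k^t(\cH)\le N_t$.
\end{lem}

\begin{proof}
Put $x'=x-3s$ and $y=e^{2(s-1)\eps}r$. Since $3s/x\le\eps/10$, we have
\[
x'\ge e^{-2\eps}r=e^{-2s\eps}y.
\]
For a face $P$, let $V(P)$ be the set of vertices $w$ such that $P\cup\{w\}$ is a face. Let $I$ be a face of size $i$. By \eqref{eq:rich}, each vertex of $V(I)\setminus I$ lies in at least $(x')^{q-1}/(q-1)!$ edges of $\cH(I)$. Hence
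\[
(|V(I)|-i)\frac{(x')^{q-1}}{(q-1)!}\le qD<q\binom{r+1-i}q\le(r+1-i)\frac{r^{q-1}}{(q-1)!}.
\]
This gives $|V(I)|\le(r+1)e^{2(q-1)\eps}\le y$.

Let $T_a(P)$ be the set of ordered $a$-tuples of distinct vertices whose union with $P$ is a face. These tuples are allowed to meet $P$. Put $\delta=4s^2\eps$. For $1\le|P|\le s$ and $a\le2i$, inequality \eqref{eq:rich} gives
\begin{equation}\label{eq:tuples}
|T_a(P)|\ge(x')^a\ge(1-\delta)y^a.
\end{equation}
Write $T=T_i$ and $\Theta=y^i$. Every face $I$ of size $i$ has $|T(I)|\le\Theta$. For two such faces define
\[
\dist(I,J)=\frac{|T(I)\triangle T(J)|}\Theta\le2-\frac{2|T(I)\cap T(J)|}\Theta.
\]
This satisfies the triangle inequality.

We need two estimates. First, if $I$ and $J$ lie in an edge $E$, then $T(E)\subseteq T(I)\cap T(J)$, so $\dist(I,J)\le2\delta$. Second, each tuple in $T_{2i}(I)$ splits into halves $J$ and $J'$ with $J\in T(I)$ and $J'\in T(I)\cap T(J)$, where we identify a tuple with its set of entries when needed. By \eqref{eq:tuples},
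\begin{equation}\label{eq:average}
\sum_{J\in T(I)}\dist(I,J)\le2\Theta-2(1-\delta)\Theta=2\delta\Theta.
\end{equation}

Fix a face $I_0$ of size $i$. If $\dist(I_0,I)\le10\delta$, then $|T(I_0)\cap T(I)|\ge(1-11\delta)\Theta\ge\Theta/2$. Applying \eqref{eq:average} to $I_0$ and to $I$, we find $J$ in this intersection with $\dist(I_0,J)+\dist(J,I)\le8\delta$. Thus $\dist(I_0,I)\le10\delta$ implies $\dist(I_0,I)\le8\delta$.

By connectedness, every face of size $i$ can be reached from $I_0$ by steps between faces in a common edge. Each step has length at most $2\delta$. So $\dist(I_0,I)\le8\delta$ for every face $I$ of size $i$.

Each vertex $w$ lies in such a face $I$, and $w\in V(J)$ for every $J\in T(I)\cap T(I_0)$. Therefore
\[
n(1-9\delta)\Theta\le\sum_{J\in T(I_0)}|V(J)|\le y\Theta.
\]
It follows that $x/n\ge e^{-2s\eps}(1-9\delta)\ge1-37s^2\eps$. Finally, $37s^2\eps<1/(24(6s)^3)$ and $t\ge10(6s)^3$, so Theorem \ref{thm:degree} applies.
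\end{proof}

\subsection{Optimal subhypergraphs have rich components}

\begin{lem}\label{lem:prune}
Let $s\le u<t$. Suppose that $\eta=1$, or that $u=s$ and $\eta=\kappa$. Let $\cH$ be an $s$-graph with $\Delta_i(\cH)\le D$ in which every edge lies in a $u$-clique. If no subhypergraph of $\cH$ has a larger value of $k^t-\eta\lambda_uk^u$, then every component $\cG$ of $\cH$ is $x$-rich and satisfies $0<k^t(\cG)\le N_t$.
\end{lem}

\begin{proof}
Let $P$ be a face of $\cG$ of size $j$, where $1\le j\le s$. Write $k^t_{\cG}(P)$ for the number of $t$-cliques of $\cG$ containing $P$, and similarly for $u$. Deleting the edges of $\cG$ that contain $P$ destroys exactly the cliques of $\cG$ that contain $P$. Hence
\[
k^t_{\cG}(P)\ge\eta\lambda_uk^u_{\cG}(P)>0.
\]
Write $k^t_{\cG}(P)=\binom{\xi-j}{t-j}$ with $\xi\ge t$ real. We must show that $\xi\ge e^{-\eps}r$, so assume $\xi<r$.

Theorem \ref{thm:KK}b) gives $k^u_{\cG}(P)\ge\binom{\xi-j}{u-j}$. Also $\lambda_u\ge\binom rt/\binom ru$. Substituting these bounds and rearranging,
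\[
\Bigl(\frac\xi r\Bigr)^{t-u}\ge\prod_{a=u}^{t-1}\frac{\xi-a}{r-a}
\ge\eta\prod_{a=u}^{t-1}\Bigl(1-\frac j{a+1}\Bigr)
\ge\eta\prod_{a=u}^{t-1}\Bigl(1-\frac s{a+1}\Bigr).
\]
The factors in the last product increase with $a$. Their geometric mean is therefore at least its value for $u=s$, which is
\[
\binom ts^{-1/(t-s)}\ge e^{-2s\ln t/t}\ge e^{-\eps/2}.
\]
For both permitted choices of $\eta$ we have $\eta^{1/(t-u)}\ge e^{-\eps/2}$. Thus $\xi\ge e^{-\eps}r$, and $\cG$ is $x$-rich. Lemma \ref{lem:small} gives the upper bound on $k^t(\cG)$.
\end{proof}

\section{Extremal Hypergraphs and Tightness}\label{sec:extremal}

\subsection{A given number of edges or cliques}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\cH'\subseteq\cH$ to maximize $k^t-\lambda_uk^u$. We may assume that every edge of $\cH'$ lies in a $u$-clique, since deleting the other edges changes neither count. Let $\cG$ be a component of $\cH'$. By Lemma \ref{lem:prune}, we can apply Lemma \ref{lem:chord} to $K^t(\cG)$. In the notation of that lemma,
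\begin{equation}\label{eq:chain}
k^t(\cG)=M_t\le\lambda_uM_u\le\lambda_u|\partial_uK^t(\cG)|\le\lambda_uk^u(\cG).
\end{equation}
Summing over components shows that the maximum of $k^t-\lambda_uk^u$ is at most zero. This proves the inequality.

If $\cH$ attains equality, then we may take $\cH'$ to be the set of edges of $\cH$ that lie in a $u$-clique. Every component $\cG$ then has equality throughout \eqref{eq:chain}. Since $\cG$ is rich, $\cG=\partial_sK^t(\cG)$. Lemma \ref{lem:chord} shows that $\cG\cong\cB_h$ for some $h$, and necessarily $N_t^h/N_u^h=\lambda_u$. The components form an $i$-packing, as required. The converse holds because clique counts add over an $i$-packing.
\end{proof}

To obtain exactly $m$ cliques of size $u$, take $\lfloor m/N_u^h\rfloor$ disjoint copies of an optimal $\cB_h$, and supply the remainder with disjoint complete $s$-graphs on $u$ vertices. The result obeys the degree bound and has more than $\lambda_um-N_t^h$ cliques of size $t$.

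\subsection{Cliques of all sizes}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Fix $t=t_0(s)$, and take $D$, and hence $r$, large in terms of $s$. Let $\eps$ and $x$ be as in Section \ref{sec:components}. Put
\[
\lambda=\max_h\frac{k^{\ge s}(\cB_h)}{|\cB_h|}\ge\frac{2^{r-1}}{r^s}.
\]
Choose a subhypergraph of $\cH$ maximizing $k^{\ge s}-\lambda k^s$, and let $\cG$ be one of its components. It suffices to prove $k^{\ge s}(\cG)\le\lambda|\cG|$.

Let $P$ be a face of $\cG$ of size $j$, with $1\le j\le s$, and suppose it lies in $d\ge1$ edges of $\cG$. By maximality it lies in at least $\lambda d$ cliques of $\cG$. At most $D$ vertices extend a given edge to a larger clique. So each edge lies in at most $(D+1)^t\le(r+1)^{st}\le\lambda/2$ cliques of size less than $t$. Hence $P$ lies in at least $\lambda/2$ cliques of size at least $t$.

Write $k^t_{\cG}(P)=\binom{\xi-j}{t-j}$ with $\xi\ge t$. Theorem \ref{thm:KK}a), applied to the neighborhood of $P$ in $K^t(\cG)$, bounds the number of these cliques by $2^{\lceil\xi\rceil}$. Thus
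\[
\xi\ge r-s\log_2r-3\ge e^{-\eps}r,
\]
and $\cG$ is $x$-rich. By Lemma \ref{lem:small} and \eqref{eq:upward}, it has at most $2r$ vertices and satisfies $k^{j'}(\cG)\le N_{j'}$ for every $j'\ge t$.

If $|\cG|\le N_s$, then Lemma \ref{lem:chord} applied to $\cG$ gives
\[
k^{\ge s}(\cG)\le\sum_{j'\ge s}M_{j'}\le\lambda M_s=\lambda|\cG|.
\]
If $|\cG|\ge N_s+1$, we bound the number of cliques of size less than $t$ by $(2r)^t\le\lambda$. Then
\[
k^{\ge s}(\cG)\le k^{\ge s}(\cB_\ell)+\lambda\le\lambda(N_s+1)\le\lambda|\cG|.\qedhere
\]
\end{proof}

\subsection{A given number of vertices}

We use the following standard consequence of the Frankl--R\"odl theorem \cite{FR}. For every nonempty $i$-graph $\cF$, the complete $i$-graph on $n$ vertices contains edge-disjoint copies of $\cF$ covering all but $o(n^i)$ of its edges.

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
For the lower bound, choose $h$ with $N_t^h/N_i^h=\lambda_i$ and take $\cF=\partial_i\cB_h$. Placing a copy of $\cB_h$ on each copy of $\cF$ gives an $i$-packing with $\Delta_i\le D$ and with $(\lambda_i-o(1))\binom ni$ cliques of size $t$.

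For the upper bound, choose $\cH'\subseteq\cH$ to maximize $k^t-\kappa\lambda_sk^s$. By Lemmas \ref{lem:prune} and \ref{lem:chord}, each component $\cG$ of $\cH'$ satisfies
\[
k^t(\cG)=M_t\le\lambda_iM_i\le\lambda_i|\partial_i\cG|.
\]
These shadows are disjoint, so $k^t(\cH')\le\lambda_i\binom ni$. Theorem \ref{thm:main} gives $\lambda_s|\cH'|\ge k^t(\cH')$. By the choice of $\cH'$,
\[
k^t(\cH)\le k^t(\cH')+\kappa\lambda_s(|\cH|-|\cH'|)\le(1-\kappa)\lambda_i\binom ni+\kappa\lambda_s|\cH|.
\]
Each $\cB_h$ has at most $r+1$ vertices, so local LYM gives $\lambda_s\le\binom{r+1}t/\binom{r+1}s$. Summing degrees gives
\[
|\cH|\le\binom ni\frac{D}{\binom si}\le\binom ni\frac{\binom{r+1}s}{\binom{r+1}i}.
\]
Hence $\lambda_s|\cH|\le\gamma_{r+1}\binom ni$. Since $\lambda_i\ge\gamma_r$, the result follows.
\end{proof}

\subsection{Small cliques}

A complete hypergraph with a perfect matching removed, which is extremal for Jung's problem \cite{Jung}, shows that the hypothesis on $t$ cannot be dropped. We write $a_{(h)}=a(a-1)\cdots(a-h+1)$.

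\begin{prop}\label{prop:small}
Let $i=1$, $s\ge4$, and $s<t\le2s-2$. For infinitely many $D$ there is an $s$-graph $\cH$ with $\Delta_1(\cH)=D$ and $k^t(\cH)>\lambda_s|\cH|$.
\end{prop}

\begin{proof}
Let $n$ be a large multiple of $s$, and remove a perfect matching from the complete $s$-graph on $n$ vertices. The resulting $s$-graph $\cH$ is regular of degree $D=\binom{n-1}{s-1}-1$. For this $D$ we have $\ell=s-1$ and $n_a=n-1-a$. Thus, for $s\le j<2s$,
\[
N_j^h=\binom nj-\binom{n-h}{j-h}
\qquad\text{and}\qquad
k^j(\cH)=\binom nj-\frac ns\binom{n-s}{j-s}.
\]
After division by $\binom nt/\binom ns$, the ratios $N_t^h/N_s^h$ and $k^t(\cH)/|\cH|$ become, respectively,
\[
1-(1+o(1))\frac{t_{(h)}-s_{(h)}}{n^h}
\qquad\text{and}\qquad
1-(1+o(1))\frac{t_{(s)}-s!}{s\,n^{s-1}}.
\]
The best choice is $h=s-1$. It therefore suffices to show that $t_{(s)}-s!<s(t_{(s-1)}-s!)$, which is equivalent to
\[
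(2s-1-t)\binom t{s-1}>s(s-1).
\]
The left side equals $(s-2)\binom{s+1}2$ when $t=s+1$, and it is at least $\binom{s+2}3$ when $t\ge s+2$. Both quantities are at least $s(s+1)$.
\end{proof}

\section{Open Problems}\label{sec:open}

Three questions seem to us the natural next ones.

\begin{problem}
What is the least threshold that can replace $t_0(s)$ in Theorem \ref{thm:main}? For $s\ge4$ it lies between $2s-1$ and $O(s^6\log s)$. Is it linear in $s$? For $3$-graphs, does the theorem hold for every $t\ge4$?
\end{problem}

\begin{problem}
For $s<t\le2s-2$ and arbitrary $D$, which $s$-graphs with $\Delta_1\le D$ maximize $k^t(\cH)/|\cH|$? Is there always an optimal one with at most $r+1$ vertices?
\end{problem}

\begin{problem}
Determine the exact asymptotic value of $M(n)/\binom ni$ in Theorem \ref{thm:vertex}. When the number of vertices is fixed, unused degree can be spent on additional small cliques, so the error term cannot be expected to vanish in general.
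\end{problem}

\end{document}
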